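\documentclass[11pt]{article}

\let\epsilon=\varepsilon
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill $\Box$ \bigbreak}

\begin{document}

\title{Going Home Early, Greedily:\\
A Short Proof for the Lazy Bureaucrat with a Common Deadline}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A lazy bureaucrat wants to go home early, but must keep working
  while some available job can still be finished on time.  Arkin,
  Bender, Mitchell, and Skiena proved that, with preemption and a
  common deadline, his problem can be solved in polynomial time.  We
  give a short, self-contained proof that needs neither their dynamic
  program nor their lemmas on rearranging schedules.  Two families of
  inequalities describe which jobs can be left unfinished.  The
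  Moore--Hodgson greedy rule satisfies the first family, and one kind
  of swap then satisfies the second whenever this is possible.  We
  also compute the optimal value exactly and decide whether a schedule
  attains it.
\end{abstract}

\section{Introduction}

In the Lazy Bureaucrat Problem (LBP) of Arkin, Bender, Mitchell, and
Skiena~\cite{ABMS}, the schedule is chosen by a worker who would
rather not work, but who may not be idle while there is something he
can do.  When he is allowed to interrupt jobs, a little wasted effort
can buy him a lot of free time.

\begin{quote}
{\em Example.}\quad A clerk receives a four-hour report at 10:00~a.m.\
and two three-hour audits at noon, all due at 5:00~p.m.  If he writes
the report without a break, he finishes at 2:00, just in time for an
audit, and is stuck until 5:00.  Suppose instead that at noon he spends
one minute on each audit.  He then finishes the report at 2:02.  Each
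audit needs 179 more minutes and only 178 remain, so he goes home.
One second on each audit would be better still: he can leave at any
time after 2:00, but not at 2:00.
\end{quote}

The main algorithmic theorem of~\cite{ABMS} says that problems of this
kind are solvable in polynomial time.  The purpose of this note is to
prove it simply.

\subsection{The Model}

There are $n$ jobs with a common deadline $D$.  Job $i$ has arrival
time $a_i$ and length $t_i$, and all data are nonnegative integers.  We
discard jobs that need no work or can never be finished, so $t_i\ge1$
and $a_i+t_i\le D$.  We number the jobs and set the clock so that
$0=a_1\le\cdots\le a_n$.

A {\em schedule\/} assigns finitely many disjoint intervals $[u,v)$,
with real endpoints, to jobs.  Let $r_i(\tau)$ be the work remaining on
job $i$ at time $\tau$.  The job is {\em executable\/} at time $\tau$
if
\[
  a_i\le\tau \qquad\mbox{and}\qquad 0<r_i(\tau)\le D-\tau .
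\]
A schedule is {\em feasible\/} if it runs only executable jobs and is
idle only when no job is executable.  Its {\em makespan\/} is the time
at which work ends, and the goal is to minimize it.  In the terminology
of~\cite{ABMS}, this is preemption constraint~II with objective~(3).

Call a time $T$ {\em achievable\/} if some feasible schedule has
makespan at most $T$.  Every $T\ge D$ is achievable, by repeatedly
running any executable job to completion.  Let $T^*$ be the infimum of
the achievable times.  The example shows that $T^*$ need not be
achievable, a phenomenon already noted in~\cite{ABMS}.

\subsection{Our Results}

We prove Theorem~17 of~\cite{ABMS} in the following explicit form.

\begin{thm}
\label{thm:main}
With a common deadline and arbitrary arrival times, makespan
minimization for the LBP under preemption constraint~II takes
polynomial time.  More precisely:
\begin{enumerate}
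\item[(a)] Given a rational $T$, one can decide whether $T$ is
  achievable, and if so construct a feasible schedule of makespan at
  most $T$, using $O(n^2)$ arithmetic operations.
\item[(b)] In polynomial time one can compute $T^*$ and decide whether
  it is achievable.
\end{enumerate}
\end{thm}

Thus we obtain an optimal schedule if there is one, and otherwise a
schedule within any prescribed positive distance of $T^*$.

The jobs that the bureaucrat abandons must be large enough that the
others fit before time $T$.  They must also be few enough, at each
stage, that he does not run out of other things to do.  The new
observation is that these two demands need not be handled together.  We
meet the first with as few jobs as possible, ignoring the second.  If
the second then fails, the violated inequality is exactly what permits
trading the earliest abandoned job for a later one
(Lemma~\ref{lem:swap}).

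\subsection{Related Work on the LBP}

The only earlier proof known to us is the one in~\cite{ABMS}.  For a
fixed $T$, it rearranges schedules to remove idle time and to sort the
jobs, and chooses the completed jobs by a two-parameter dynamic
program.  It then makes two repairs to the resulting schedule, with a
separate discussion of a boundary case.  We use no result of that paper
as a black box, but we keep several of its ideas: removing forced gaps,
distinguishing long jobs, the gap constraints (here in a strict form),
filling time with a job that has become critical, and saving a sliver
of a completed job for the end.

Step~1 of our algorithm is the Moore--Hodgson rule~\cite{Moore} for
minimizing the number of late jobs, with time reversed.  The exchange
that justifies it (Lemma~\ref{lem:greedy}) is essentially that of
Cheriyan, Ravi, and Skutella~\cite{CRS}.

For distinct deadlines under constraint~II, Hepner and Stein~\cite{HS}
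give a pseudo-polynomial algorithm.  Without preemption, even the
common-deadline problem is NP-hard~\cite{EGS,GZ}.  A recent review of
the literature appears in~\cite{CFPR}.

\section{LBP: Which Jobs Can Be Abandoned}

Write $P_j=t_1+\cdots+t_j$, with $P_0=0$.  For a set $A$ of jobs, let
$t(A)$ be its total length, and let $A_{\le j}$ and $A_{>j}$ consist of
its members with index at most $j$ and greater than $j$, respectively.

\subsection{Forced Gaps}

We first dispose of jobs over whose fate the bureaucrat has no control.

\begin{lem}
\label{lem:forced}
Read $a_{n+1}$ as $D$ in this lemma, and suppose that $j\ge1$ is the
least index with $P_j\le a_{j+1}$.  Then every feasible schedule spends
all of $[0,P_j)$ on jobs $1,\ldots,j$, and so completes them.
\end{lem}

\begin{pf}
No other job arrives before $P_j$.  Suppose the first idle moment is
$g<P_j$, and let $1,\ldots,h$ be the jobs that have arrived by time
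$g$.  Then $P_h>g$: either $h=j$, or $h<j$ and $P_h>a_{h+1}>g$.  The
work remaining on these jobs is $P_h-g$, which is positive and at most
$D-g$.  Hence one of them is executable, a contradiction.
\end{pf}

If $j=n$, all feasible schedules have the same makespan and we are
done.  If $j<n$, we set aside jobs $1,\ldots,j$, restart the clock at
$a_{j+1}$, and repeat.  We may therefore assume that
\begin{equation}
\label{eq:nogap}
  P_j>a_{j+1}\quad(1\le j<n) \qquad\mbox{and}\qquad P_n>D .
\end{equation}

\subsection{Fit Constraints and Gap Constraints}

Fix a target $T<D$ and put $x=D-T$.  Job $i$ is {\em long\/} if
$t_i>x$.  From now on let $a_{n+1}=T$, and define the {\em backlogs\/}
\[
  b_j=P_j-a_{j+1}\qquad(0\le j\le n).
\]
Then $b_0=0$, and $b_1,\ldots,b_n$ are positive by~(\ref{eq:nogap}).
The {\em fit constraints\/} and {\em gap constraints\/} on a set $A$ of
jobs are
\begin{align}
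  t(A_{>j}) &\ge b_n-b_j && (0\le j\le n), \tag{F$_j$}\\
  x\,|A_{\le j}| &< b_j && (1\le j\le n). \tag{G$_j$}
\end{align}
In terms of the complement $C$ of $A$, constraint (F$_j$) reads
$a_{j+1}+t(C_{>j})\le T$.  Call $A$ {\em valid\/} if it consists of
long jobs, has fewer than $n$ members, and satisfies all fit and gap
constraints.

\begin{lem}
\label{lem:necessary}
In a feasible schedule of makespan at most $T$, the set $A$ of
unfinished jobs is valid.
\end{lem}

\begin{pf}
Each job is executable on arrival, so all jobs arrive before $T$.  The
jobs of $C_{>j}$ are done between $a_{j+1}$ and $T$, which gives
(F$_j$).  The bureaucrat is idle at time $T$, so each job of $A$ always
has more than $x$ remaining; in particular, it is long.  Running job
$i$ preserves the inequality $r_i(\tau)\le D-\tau$, so he cannot leave
without finishing the last job that he runs.  Thus $|A|<n$.

To prove (G$_j$), let $k=|A_{\le j}|$.  Since $b_j>0$, we may assume
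$k\ge1$.  Let $I$ be the total idle time before $a_{j+1}$.  At time
$a_{j+1}$, the work remaining on jobs $1,\ldots,j$ is exactly $b_j+I$,
so it suffices to show that this work exceeds $kx+I$.  Each of the $k$
jobs of $A_{\le j}$ contributes more than $x$, which settles the case
$I=0$.

If $I>0$, let $g<a_{j+1}$ be the first idle moment.
By~(\ref{eq:nogap}), more than $g$ units of work have arrived by time
$g$, so some job that has arrived is unfinished.  As it is not
executable, its remaining work exceeds $D-g=x+(T-g)\ge x+I$, and it is
never run again.  So one of the $k$ jobs contributes more than $x+I$,
as required.
\end{pf}

\begin{lem}
\label{lem:sufficient}
From a valid set $A$ one can construct a feasible schedule of
makespan~$T$.
\end{lem}

\begin{pf}
The bureaucrat stalls until there is just enough time to finish the
complement $C$ of $A$, and then finishes it.

{\em Stalling.}\quad Let $\epsilon$ be $1/(n+1)$ times the least of the
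positive numbers $1$, $t_i-x$ ($i\in A$), and $b_j-x|A_{\le j}|$
($1\le j\le n$).  Give job $i$ the positive allowance
\[
  p_i=t_i-x-\epsilon\quad(i\in A),\qquad\qquad
  p_i=t_i-\epsilon\quad(i\in C).
\]
Starting at time $0$, run jobs $1,2,\ldots$ back to back, each for its
allowance, and stop at time $T$.  Since
\[
  p_1+\cdots+p_j=P_j-x|A_{\le j}|-j\epsilon>P_j-b_j=a_{j+1}
  \qquad(1\le j\le n),
\]
no job starts before it arrives, and the allowances last until $T$.

We make one exception to this rule.  At the first moment $\tau$, if
any, at which some $i\in A$ is {\em critical\/}, meaning
$r_i(\tau)=D-\tau$, switch to one such job and stay with it until $T$.
This job has arrived, because $\tau\ge D-t_i\ge a_i$, and it remains
critical as it runs.  Before the switch, all jobs of $A$ have
$r_i(\tau)<D-\tau$, by continuity.  Hence jobs of $A$ are run only
while they are executable.

{\em Finishing.}\quad Along the stalling schedule, consider the
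continuous, piecewise linear function $\tau+\sum_{i\in C}r_i(\tau)$.
At $\tau=0$ it is at most $T$, by (F$_0$).  At $\tau=T$ it is at least
$T+\epsilon$, since $C\ne\emptyset$.  So it equals $T$ at some time
$\theta\in[0,T)$.  Stop stalling at $\theta$, and finish the jobs of
$C$ back to back in index order, ending exactly at $T$.  The final
piece of job $i\in C$ starts no earlier than $T-t(C_{>i-1})$, which is
at least $a_i$ by (F$_{i-1}$).  As the jobs of $C$ are completed before
$D$, they too are executable whenever they are run.

There is no idle time before $T$.  At time $T$, each job of $A$ has at
least $x+\epsilon$ remaining, except possibly the chosen critical job,
which has $D-\theta>x$ remaining.  So nothing is executable from time
$T$ on, and the schedule is feasible.
\end{pf}

\section{LBP: Going Home Early}

By Lemmas~\ref{lem:necessary} and~\ref{lem:sufficient}, a time $T<D$ is
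achievable if and only if a valid set exists.  We now look for one.

\subsection{The Algorithm}

Start with $A=\emptyset$.

\begin{enumerate}
\item While a fit constraint fails, take the largest $j$ for which
  (F$_j$) fails.  Among the long jobs $i>j$ outside $A$, add a longest
  one to $A$; if there is none, return ``NO.''  When the loop ends,
  return ``NO'' if $|A|=n$.

\item While some gap constraint (G$_j$) fails, take the last long job
  $i>j$ outside $A$, and put it into $A$ in place of the first job of
  $A$; if there is no such $i$, return ``NO.''  When the loop ends,
  return $A$.
\end{enumerate}

Call a set of long jobs {\em fitting\/} if it satisfies all the fit
constraints.  A {\em minimum\/} fitting set is one with the fewest
members.

\begin{lem}
\label{lem:greedy}
If a fitting set exists, then the loop of Step~1 ends with a minimum
fitting set.
\end{lem}

\begin{pf}
We show that $A$ is always contained in some minimum fitting set $B$.
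Consider an iteration.  Since $B$ satisfies (F$_j$) and $A$ does not,
$B\setminus A$ contains a job $i'>j$.  The algorithm therefore finds a
job $i$, and $t_i\ge t_{i'}$.  If $i\notin B$, replace $i'$ by $i$ in
$B$.  This preserves (F$_h$) for $h\le j$ because $i,i'>j$, and for
$h>j$ because $A$ alone satisfies those constraints.  When the loop
ends, $A$ is itself fitting, so $A=B$.
\end{pf}

In particular, a ``NO'' in Step~1 is correct.

\begin{lem}
\label{lem:swap}
Let $A$ be a minimum fitting set that violates {\rm(G$_j$)}.  If $A$
contains every long job $i>j$, then there is no valid set.  Otherwise,
replacing the first job of $A$ by any long job $i>j$ outside $A$ gives
another minimum fitting set.
\end{lem}

\begin{pf}
In the first case, every fitting set $B$ has $|B|\ge|A|$ and
$B_{>j}\subseteq A_{>j}$.  Hence $|B_{\le j}|\ge|A_{\le j}|$, and $B$
also violates (G$_j$).

In the second case, let $f$ be the first job of $A$, and let $A'$ be
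the new set.  Since $x|A_{\le j}|\ge b_j>0$, we have $f\le j$.  For
$h\ge f$, constraint (F$_h$) survives because
$A'_{>h}\supseteq A_{>h}$.  For $h<f$, the set $A'_{>h}$ is all of
$A'$, which consists of $A_{>j}$ and $|A_{\le j}|$ further long jobs.
Therefore
\[
  t(A'_{>h})\ \ge\ t(A_{>j})+x\,|A_{\le j}|\ \ge\ (b_n-b_j)+b_j
  \ \ge\ b_n-b_h .
\]
So $A'$ is fitting, and it has the same size as $A$.
\end{pf}

\subsection{Proof of Theorem~\ref{thm:main}}

(a) We may assume~(\ref{eq:nogap}) and $T<D$.  Step~1 adds at most $n$
jobs.  Step~2 makes at most $n$ swaps, because each swap lowers the
index of the last long job outside $A$.  An iteration of either step
takes $O(n)$ operations.  By Lemmas~\ref{lem:greedy}
and~\ref{lem:swap}, the algorithm returns a valid set if one exists,
and ``NO'' otherwise.  In the latter case $T$ is not achievable, by
Lemma~\ref{lem:necessary}.  In the former case,
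Lemma~\ref{lem:sufficient} gives a schedule with $O(n)$ pieces, each
computable in $O(n)$ operations.  All numbers involved have polynomial
size.

\medskip\noindent
(b) For a fixed set $A$, each condition for validity is a linear
inequality in $T$ with integer coefficients, and the coefficient of $T$
is at most $n$ in absolute value.  Its truth can change only at a
multiple of $1/n!$.  Hence $T^*$ is an even multiple of
$\delta=1/(2\cdot n!)$.  Every time above $T^*$ is achievable, so
binary search on $[0,D]$ finds the least achievable multiple $m\delta$
with $O(n\log n+\log D)$ calls to part~(a), on numbers of
$O(n\log n+\log D)$ bits.  If $m$ is even, then $T^*=m\delta$ and $T^*$
is achievable.  If $m$ is odd, then $T^*=(m-1)\delta$ and $T^*$ is not
achievable.  \hfill$\Box$

\bigskip\noindent
{\em Remark.}\quad The swaps are needed only to construct the schedule.
Suppose Step~1 succeeds with $k$ jobs, and let $\ell_j$ be the number
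of long jobs with index greater than $j$.  Throughout Step~2 we have
$|A_{\le j}|\ge k-\ell_j$, with equality if the step returns ``NO'' at
$j$.  So $T$ is achievable exactly when $x(k-\ell_j)<b_j$ for all
$1\le j\le n$.  Since the index $j$ in Step~1 never increases, a heap
reduces the whole test to $O(n\log n)$ operations.

\end{document}
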